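\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\twr}{twr}

\title{The Erd\H{o}s--Hajnal problem for monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $r_k(k+1,t;P_n)$ be the least $N$ such that every red/blue coloring of the
$k$-subsets of $[N]$ has $k+1$ vertices spanning at least $t$ red edges, or a blue
monotone tight path with $n$ vertices. Mubayi conjectured that for all $3\le t\le k$
this function is a tower of height $t-2$. We show that the conjecture is false for
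$4\le t\le\lceil k/2\rceil+1$, where the function is linear in $n$, and true for
$t\ge\lceil k/2\rceil+3$, where we determine the top of the tower up to a logarithmic
factor. For the one remaining value of $t$, we show that the tower height is already
of order $k$.
\end{abstract}

\section{Introduction}

All hypergraphs in this paper have linearly ordered vertex sets, and copies must
respect the order. For $k$-uniform hypergraphs $G$ and $H$, we write $R_<(G,H)$ for the
least $N$ such that no red/blue coloring of the $k$-subsets of $[N]$ avoids both a red
$G$ and a blue $H$. The \emph{monotone tight path} $P_n=P_n^{(k)}$ has vertex set $[n]$,
and its edges are the sets of $k$ consecutive vertices. The \emph{tower of height $h$}
is defined by $\twr_1(x)=x$ and $\twr_{h+1}(x)=2^{\twr_h(x)}$.

Ramsey numbers of monotone paths first appeared in the work of Erd\H{o}s and
Szekeres~\cite{ES} on monotone subsequences and convex polygons. The case of a path
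versus a path is now well understood in every uniformity~\cite{FPSS,MSW,MSh}. Much less
is known when one of the paths is replaced by another hypergraph, and some of these
questions are tied to the main open problems on classical hypergraph Ramsey numbers;
see the survey~\cite{MSsurvey}.

In 1972, Erd\H{o}s and Hajnal~\cite{EH} proposed a way to see how the tower in
hypergraph Ramsey numbers builds up. Let $r_k(s,t;n)$ be the least $N$ such that every
red/blue coloring of the $k$-subsets of $[N]$ has $s$ vertices spanning at least $t$ red
edges, or a blue clique of size $n$. They conjectured that $r_k(k+1,t;n)$ has tower height
$t-1$ for $2\le t\le k$, so that each further red edge costs one exponential. Mubayi and
Suk~\cite{MSEH} proved this for $t\le k-2$, and Mubayi, Suk and Zhu~\cite{MSZ} for
$t=k-1$. See~\cite{BHLW} for recent sharper estimates.

Mubayi~\cite{Mubayi} introduced the ordered version $r_k(s,t;P_n)$, in which the blue
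clique is replaced by a blue $P_n$. He predicted the same behavior, with one exponential
fewer.

\begin{conjecture}[Mubayi~\cite{Mubayi}]\label{conj}
For all $3\le t\le k$, we have $r_k(k+1,t;P_n)=\twr_{t-2}(n^{\Theta(1)})$.
\end{conjecture}

Mubayi proved the upper bound $\twr_{t-2}(O(n^{2k}))$, and showed that
$r_k(k+1,3;P_n)\le16n$ and $r_4(5,4;P_n)>2^{n-2}$. He pointed out that the constructions
which work for cliques fail for paths, and suggested that the conjecture is harder than
the original problem. To our knowledge, no superexponential lower bound was known for any
$t\le k$. Our first result disproves the conjecture, for every $k\ge5$.

\begin{theorem}\label{thm:linear}
If $k\ge3$ and $t\le\lceil k/2\rceil+1$, then $r_k(k+1,t;P_n)=O_k(n)$.
\end{theorem}

Thus the function is linear in a range where it was expected to reach tower height about
$k/2$. Nevertheless, the conjectured height is correct once $t$ is slightly larger. This
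follows from the next two theorems, which also determine the top of the tower up to a
factor of order $\log n$.

\begin{theorem}\label{thm:upper}
If $4\le t\le k$, then $r_k(k+1,t;P_n)\le\twr_{t-2}(O_k(n\log n))$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $\lceil k/2\rceil+3\le t\le k$, then $r_k(k+1,t;P_n)\ge\twr_{t-2}(\Omega_k(n))$.
\end{theorem}

For each $k\ge4$ this leaves one value of $t$. For $k\ge5$ we do not find the exact
height at this value, but we determine it up to an absolute constant factor.

\begin{theorem}\label{thm:critical}
Let $k\ge4$, $t=\lceil k/2\rceil+2$ and $H=\max\{2,\lceil k/24\rceil\}$. Then
$r_k(k+1,t;P_n)\ge\twr_H(\Omega_k(n))$.
\end{theorem}

\noindent
So the range in Theorem~\ref{thm:linear} is best possible. In contrast with the problem
for cliques, a single additional red edge takes the function from linear growth to a
tower of height $\Theta(k)$.

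We deduce Theorem~\ref{thm:linear} from a more general statement, which covers all
hypergraphs of bounded bandwidth. For $w\ge k-1$, let $P^{(k)}_{n,w}$ consist of all
$k$-sets $e\subseteq[n]$ with $\max e-\min e\le w$, so that $P_n=P^{(k)}_{n,k-1}$. Let
$K^{a,b}_{s,s}$ be the hypergraph on two $s$-sets $X<Y$ whose edges are all sets with $a$
vertices in $X$ and $b$ vertices in $Y$.

\begin{theorem}\label{thm:biclique}
For all $k\ge2$, $s\ge1$ and $w\ge k-1$ there is $C$ such that every red/blue coloring
of the $k$-subsets of $[Cn]$ contains a blue $P^{(k)}_{n,w}$, or a red $K^{a,k-a}_{s,s}$
for some $1\le a\le k-1$.
\end{theorem}

Our upper bounds adapt the method that Gishboliner, Jin and Sudakov~\cite{GJS} developed
for cliques versus monotone paths and their powers (see also Gir\~ao, Janzer and
Janzer~\cite{GJJ}). For Theorem~\ref{thm:biclique} we follow their idea of labeling blocks
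of constant size by lengths of blue paths, so that a label which fails to increase forces
a red structure between two blocks. For Theorem~\ref{thm:upper} we use their counting
argument, which blows up one vertex of a small configuration into a large set at only
polynomial cost. The lower bounds build on the stepping-up method of Erd\H{o}s and Hajnal
(see~\cite{GRS,MSEH}).

We prove Theorems~\ref{thm:linear} and~\ref{thm:biclique} in Section~\ref{sec:linear},
and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. The constructions for
Theorems~\ref{thm:lower} and~\ref{thm:critical} occupy Sections~\ref{sec:lower}
and~\ref{sec:critical}. Section~\ref{sec:remarks} lists what remains open.

\paragraph{Notation:} We write $A<B$ if every element of $A$ precedes every element of
$B$, and put $[a,b]=\{a,\dots,b\}$. In a coloring of $k$-sets, a set of vertices is a
\emph{blue path} if any $k$ consecutive elements of it form a blue edge. This includes
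all sets of size less than $k$. When a set $S=\{x_1<x_2<\cdots\}$ is under discussion,
$e_i$ denotes $S\setminus\{x_i\}$.

\section{Proof of Theorems~\ref{thm:linear} and~\ref{thm:biclique}}\label{sec:linear}

We use the product Ramsey theorem (see~\cite[Section 5.1]{GRS}) in the following form.
For all $k,s$ there is $q$ such that, if $X,Y$ are disjoint $q$-sets and the $k$-subsets
of $X\cup Y$ are colored red and blue, then there are $X'\subseteq X$ and
$Y'\subseteq Y$ of size $2s$ for which the color of a $k$-set $e\subseteq X'\cup Y'$
depends only on $|e\cap X'|$.

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
We may assume that $s>w$. Let $q$ be as above, and consider a coloring with no red
$K^{a,k-a}_{s,s}$ for any $1\le a\le k-1$. Given $q$-sets $X<Y$, take $X',Y'$ as above.
No edge meeting both $X'$ and $Y'$ is red. Neither $X'$ nor $Y'$ is a red clique, since
such a clique contains $K^{1,k-1}_{s,s}$. Hence $X'\cup Y'$ is a blue clique. In particular,
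\begin{equation}\label{eq:join}
\text{any $q$-sets $X<Y$ contain $w$-sets $A\subseteq X$, $A'\subseteq Y$ with
$A\cup A'$ a blue clique.}
\end{equation}

For a $w$-set $A$, let $\chi(A)$ be the largest $\ell$ such that $A$ consists of the last
$w$ vertices of a blue $P^{(k)}_{\ell,w}$, and let $\chi(A)=0$ if there is no such $\ell$.
If $A<A'$ and $A\cup A'$ is a blue clique, then any such copy can be extended by $A'$, so
$\chi(A')>\chi(A)$.

By Ramsey's theorem, there is $Q$ such that every $2$-coloring of the $w$-subsets of a
$Q$-set has a monochromatic $q$-set. Put $C=2Q$, and take $Q$-sets $V_1<\dots<V_{n+1}$ in
$[Cn]$. Define
\[
\psi(i)=\max_{X\in\binom{V_i}{q}}\ \min_{A\in\binom{X}{w}}\chi(A).
\]
We claim that $\psi(i+1)>\psi(i)$. Let $X\subseteq V_i$ attain the maximum. Call a
$w$-set $A'\subseteq V_{i+1}$ \emph{high} if $\chi(A')>\psi(i)$. By~\eqref{eq:join}, every
$q$-subset of $V_{i+1}$ contains a high set. By the choice of $Q$, there is then a
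$q$-subset of $V_{i+1}$ all of whose $w$-subsets are high, as claimed. It follows that
$\psi(n+1)\ge n$, which gives a blue $P^{(k)}_{n,w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Theorem~\ref{thm:biclique} with $s=k$ and $w=k-1$. Suppose that we get a red
$K^{a,b}_{k,k}$ with $a+b=k$. Any $a+1$ vertices of its first part and $b$ vertices of its
second part span at least $a+1$ red edges. In the same way, some $k+1$ vertices span at
least $b+1$ red edges. Finally, $\max\{a,b\}+1\ge\lceil k/2\rceil+1\ge t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

In a coloring of $k$-sets, a \emph{$t$-configuration} is a set of $k+1$ vertices spanning
at least $t$ red edges, one of which consists of its $k$ smallest vertices.
Following~\cite{Mubayi}, let $f_k(t,n)$ be the least $N$ such that every coloring of the
$k$-subsets of $[N]$ has a $t$-configuration or a blue $P_n$. Clearly
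$r_k(k+1,t;P_n)\le f_k(t,n)$.

The main case is $t=4$. We grow two blue paths at once, together with a set of candidates
for their next vertices. The following notion is a variant of Mubayi's
brooms~\cite{Mubayi}, and the use of a minimal red extension below also comes from his
argument.

\begin{definition}[fork]\label{def:fork}
A \emph{fork of length $\ell$} is a triple of vertex sets $(A_1,A_2,U)$, with $A_i<U$
and $|A_i|\ge\ell$ for $i=1,2$, such that the following hold.
\begin{enumerate}
\item For every $w\in U$, both $A_1\cup\{w\}$ and $A_2\cup\{w\}$ are blue paths.
\item For all $w<w'$ in $U$, there is $i\in\{1,2\}$ such that $A_i\cup\{w,w'\}$ is a blue path.
\end{enumerate}
\end{definition}

We also need the fact that powers of monotone graph paths have polynomial Ramsey numbers,
first proved by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}. Specifically, it is
shown in~\cite{GJS} that
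\begin{equation}\label{eq:GJS}
R_<\big(P^{(2)}_{n,w},P^{(2)}_{n,w}\big)\le(400w^3)^{w^2}n^{4w-2}.
\end{equation}

\begin{lemma}\label{lem:four}
For $n\ge k\ge4$, we have $f_k(4,n)\le2^{O_k(n\log n)}$.
\end{lemma}

\begin{proof}
Put $M=R_<(P^{(2)}_{n,k-1},P^{(2)}_{n,k-1})$ and $N=M(2kM^k)^n$. By~\eqref{eq:GJS},
$N\le2^{O_k(n\log n)}$. Suppose that some coloring of the $k$-subsets of $[N]$ has no
$4$-configuration and no blue $P_n$.

\begin{claim}\label{claim:fork}
If $(A_1,A_2,U)$ is a fork of length $\ell$ with $|U|\ge M$, then there is a fork
$(A_1',A_2',U')$ of length $\ell+1$ with $|U'|\ge|U|/(2kM^k)$.
\end{claim}

\begin{proof}
Call $X\subseteq U$ an \emph{$i$-obstruction} if $3\le|X|\le k$, the set $A_i\cup X$ is
not a blue path, and $A_i\cup X'$ is a blue path for every proper subset $X'$ of $X$.

We first show that every $M$-subset of $U$ contains an obstruction. Color each of its
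pairs by an index $i$ given by Item~2 of Definition~\ref{def:fork}. There is a copy of
$P^{(2)}_{n,k-1}$ in some color $i$. Its vertex set is not a blue path, so some $k$
consecutive vertices of the copy form a red edge $e$. Then $A_i\cup e$ is not a blue path.
Take a minimal $X\subseteq e$ such that $A_i\cup X$ is not a blue path. All pairs in $e$
have color $i$, and together with Item~1 this gives $|X|\ge3$. So $X$ is an $i$-obstruction.

Write $u=|U|$. For some $i\in\{1,2\}$ and $3\le s\le k$, at least a $\frac1{2k}$-fraction
of the $M$-subsets of $U$ contain an $i$-obstruction of size $s$. The number of these
obstructions is therefore at least
\[
\frac1{2k}\cdot\frac{\binom uM}{\binom{u-s}{M-s}}
=\frac1{2k}\cdot\frac{\binom us}{\binom Ms}\ge\frac{u^s}{2kM^k}.
\]
Group them by their first $s-1$ vertices. We obtain an $(s-1)$-set $Y$ and a set
$U'\subseteq U$, with $Y<U'$ and $|U'|\ge u/(2kM^k)$, such that $Y\cup\{w\}$ is an
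$i$-obstruction for every $w\in U'$. Now $A_i\cup Y$ is a blue path, while
$A_i\cup Y\cup\{w\}$ is not. So $A_i\cup Y$ has at least $k-1$ vertices, and if $Z$
consists of the last $k-1$ of them, then $Z\cup\{w\}$ is red for every $w\in U'$. Note
that $Y\subseteq Z$.

As $s\ge3$, we can pick distinct $y_1,y_2\in Y$. Put $A_j'=(A_i\cup Y)\setminus\{y_j\}$ for
$j=1,2$. These sets have size at least $\ell+1$, and Item~1 holds for $(A_1',A_2',U')$ by
the definition of an obstruction. Suppose that Item~2 fails for some $w<w'$ in $U'$. Then
$(Z\setminus\{y_j\})\cup\{w,w'\}$ is red for $j=1,2$. Since $Z\cup\{w\}$ and $Z\cup\{w'\}$
are red as well, $Z\cup\{w,w'\}$ is a $4$-configuration, a contradiction.
\end{proof}

The triple $(\emptyset,\emptyset,[N])$ is a fork of length $0$. After $n$ applications of
Claim~\ref{claim:fork} we have a fork of length $n$ with $U\ne\emptyset$, and hence a blue
$P_n$. This contradiction proves the lemma.
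\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As in~\cite{Mubayi}, we finish with the argument of Erd\H{o}s and Rado~\cite{ER}. Let
$5\le t\le k$ and $M=f_{k-1}(t-1,n)$, and color the $k$-subsets of a set of
$(M+1)2^{\binom M{k-1}}\le2^{M^k}$ vertices. For $i=1,\dots,M$, remove the smallest
remaining vertex and call it $v_i$. Then classify the remaining vertices $x$ by the colors
of $e\cup\{x\}$, where $e$ runs over the $(k-1)$-subsets of $\{v_1,\dots,v_i\}$ containing
$v_i$, and keep only a largest class. At the end, at least one vertex $v_{M+1}$ remains.

The color of a $k$-subset of $\{v_1,\dots,v_{M+1}\}$ depends only on its first $k-1$
vertices. This defines a coloring of the $(k-1)$-subsets of $\{v_1,\dots,v_M\}$. A blue
path in the new coloring is a blue path in the original one, and adding $v_{M+1}$ to a
$(t-1)$-configuration of the new coloring gives a $t$-configuration. Hence
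$f_k(t,n)\le2^{M^k}$. The theorem follows by applying this $t-4$ times, starting from the
bound on $f_{k-t+4}(4,n)$ in Lemma~\ref{lem:four}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

A \emph{dyadic interval} is a set $[r2^i+1,(r+1)2^i]$ with integers $r,i\ge0$. Any two
dyadic intervals are nested or disjoint. For positive integers $x,y$, let $\delta(x,y)$ be
the least $i$ such that $x$ and $y$ lie in one dyadic interval of length $2^i$. If
$x,y\in[2^M]$ are distinct, then $\delta(x,y)\in[M]$. We use two standard properties:
\begin{align}
\delta(x,z)&=\max\{\delta(x,y),\delta(y,z)\}&&\text{if }x\le y\le z,\label{eq:max}\\
\delta(x,y)&\ne\delta(y,z)&&\text{if }x<y<z.\label{eq:neq}
\end{align}
For a set $\{x_1<x_2<\cdots\}$, write $\delta_i=\delta(x_i,x_{i+1})$. We call the set
\emph{increasing}, \emph{decreasing} or \emph{monotone} if the sequence $(\delta_i)$ has
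that property. By~\eqref{eq:max}, subsets of an increasing set are increasing, and subsets
of a decreasing set are decreasing.

Throughout this section, fix $k,t$ as in Theorem~\ref{thm:lower} and put $T=t-1$. Then
\begin{equation}\label{eq:T}
2T\ge k+4\qquad\text{and}\qquad5\le T\le k-1.
\end{equation}
When a coloring is stepped up, the first or the last edge of each configuration gets
counted twice. We record this with weights, and we use the weights to decide where to
place the red pattern at each level.

\begin{definition}[$(u,v)$-coloring]
Let $u,v\ge1$ with $u+v\le T-2$, and put $K=k+2-u-v$. In a set of $K+1$ vertices, give
weight $u$ to $e_1$, weight $v$ to $e_{K+1}$, and weight $1$ to every other $e_i$. A
\emph{$(u,v)$-coloring} of $[N]$ is a red/blue coloring of its $K$-subsets in which the
red edges of every $(K+1)$-set have total weight at most $T$.
\end{definition}

Our goal is a $(1,1)$-coloring. The induction starts from a doubly exponential
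construction. It iterates $\delta$ while keeping track of signs, an idea also used by
Balko~\cite{Balko}.

\begin{lemma}\label{lem:base}
If $u+v=T-2$, then there is a $(u,v)$-coloring of $[\twr_3(n)]$ in which every blue path
has at most $4n+k$ vertices.
\end{lemma}

\begin{proof}
Here $K=k+4-T$, so $5\le K\le T$ by~\eqref{eq:T}. Reversing the vertex order exchanges $u$
and $v$. As $u+v\ge3$, we may therefore assume that $v\ge2$.

Let $\sigma(p,q)=\delta(p,q)$ if $p\le q$, and $\sigma(p,q)=-\delta(p,q)$ otherwise.
By~\eqref{eq:max}, $\sigma(p,q)$ is non-increasing in $p$. For vertices $x<y<z$ put
\[
g(x,y,z)=\sigma\big(\delta(x,y),\delta(y,z)\big)\in\{\pm1,\dots,\pm n\}.
\]
For $w<x<y<z$ we have
\begin{equation}\label{eq:g}
g(w,x,y)\ne g(x,y,z)\qquad\text{and}\qquad g(w,y,z)\le g(x,y,z).
\end{equation}
Indeed, if $g(w,x,y)$ and $g(x,y,z)$ have the same sign, then the sequence
$\delta(w,x),\delta(x,y),\delta(y,z)$ is strictly monotone, and~\eqref{eq:neq} applies to
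it. The second statement holds because $\delta(w,y)\ge\delta(x,y)$.

Call a set $\{z_1<\dots<z_5\}$ \emph{special} if
$g(z_1,z_2,z_3)>g(z_2,z_3,z_4)<g(z_3,z_4,z_5)$. If this set is special and $z_6>z_5$, then
\[
g(z_1,z_3,z_4)\le g(z_2,z_3,z_4)<g(z_3,z_4,z_5),
\]
so neither $\{z_2,z_3,z_4,z_5,z_6\}$ nor $\{z_1,z_3,z_4,z_5,z_6\}$ is special.

Put $p=\min\{K-5,v-2\}\ge0$. Color a $K$-set red if its vertices in positions
$p+1,\dots,p+5$ form a special set, and blue otherwise. Let $S=\{x_1<\dots<x_{K+1}\}$. If
$\{x_{p+1},\dots,x_{p+5}\}$ is not special, then every red $e_i$ has $i\le p+5\le K$, and
the red weight is at most $u+p+4\le T$. If it is special, then by the previous paragraph
every red $e_i$ has $i\ge p+3$, and the red weight is at most
$v+K-p-2=\max\{v+3,K\}\le T$.

Finally, consider a blue path with $\ell\ge K$ vertices, and list the values of $g$ on its
consecutive triples. Some $\ell-K+3$ consecutive terms of this list have no interior local
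minimum. By~\eqref{eq:g}, they consist of a strictly increasing run followed by a strictly
decreasing run. Hence $\ell-K+3\le4n$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $u+v\le T-3$. Suppose that $[M]$ has a $(u+1,v)$-coloring $\phi$ and a
$(u,v+1)$-coloring $\phi'$ whose blue paths have at most $L$ vertices. Then $[2^M]$ has a
$(u,v)$-coloring whose blue paths have at most $2L+k$ vertices.
\end{lemma}

\begin{proof}
By~\eqref{eq:T}, we have $K=k+2-u-v\ge6$. The numbers $T-u-1$ and $T-v-1$ are at least
$3$, and their sum is at least $K$, again by~\eqref{eq:T}. So we can write $K=a+b$ with
\[
3\le a\le T-u-1\qquad\text{and}\qquad3\le b\le T-v-1.
\]
Give an increasing $K$-set the color $\phi(\{\delta_1,\dots,\delta_{K-1}\})$, and give a
decreasing one the color $\phi'(\{M+1-\delta_1,\dots,M+1-\delta_{K-1}\})$. Call a $K$-set a
\emph{valley} if $\delta_{a-1}>\delta_a<\delta_{a+1}$. Color the valleys red, and all other
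non-monotone sets blue.

In a blue path with $\ell\ge K$ vertices, the sequence
$\delta_{a-1},\dots,\delta_{\ell-b+1}$ has no interior local minimum. So it consists of an
increasing run followed by a decreasing run. These runs give blue paths of $\phi$ and
$\phi'$, respectively. Hence $\ell-K+3\le2L$.

It remains to bound the red weight of a set $S=\{x_1<\dots<x_{K+1}\}$. Suppose first that
$S$ is increasing. Deleting $x_1$ removes $\delta_1$ from the sequence
$\delta_1,\dots,\delta_K$, and for $i\ge2$, deleting $x_i$ removes $\delta_{i-1}$. So the
red weight of $S$ equals the red weight of $\{\delta_1,\dots,\delta_K\}$ in the
$(u+1,v)$-coloring $\phi$, which is at most $T$. The decreasing case is the same, with
$\phi'$ in place of $\phi$.

Now let $S$ be non-monotone. Let $\mathcal V$ be the set of $i$ for which $e_i$ is a
valley, and $\mathcal M$ the set of $i$ for which $e_i$ is monotone. We show that the edges
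indexed by $\mathcal V\cup\mathcal M$ have total weight at most $T$. The index sets
$[1,a+2]$ and $[a,K+1]$ have weights $u+a+1\le T$ and $v+b+1\le T$.

If $\mathcal V$ has an element $i\le a-1$, then $\delta_a>\delta_{a+1}$. If it has an
element $i\ge a+3$, then $\delta_a<\delta_{a+1}$. So $\mathcal V$ lies in $[1,a+2]$ or in
$[a,K+1]$, and we may assume that $\mathcal M\ne\emptyset$. Any two edges share $K-1\ge3$
vertices, so the monotone edges are all increasing or all decreasing. These two cases are
mirror images, with $(a,u)$ and $(b,v)$ exchanged, so assume that they are decreasing.

Call $p$ an \emph{ascent} if $\delta_p<\delta_{p+1}$. There is at least one ascent. For
every ascent $p$, a decreasing edge must omit one of $x_p,x_{p+1},x_{p+2}$. If
$p+2\le K$, then by~\eqref{eq:max} the edge $e_{p+2}$ is not decreasing. Thus
\begin{equation}\label{eq:ascent}
\mathcal M\subseteq\{p,p+1,p+2\},\qquad\text{and}\qquad
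\mathcal M\subseteq\{p,p+1\}\ \text{ if }p+2\le K.
\end{equation}
If $\mathcal V=\emptyset$, then the weight is at most $\max\{u,v\}+2\le T$. Otherwise
$\{x_{a-1},\dots,x_{a+3}\}$ is not decreasing, so there is an ascent $p\le a+1\le K-2$.
Then $\mathcal M\subseteq[1,a+2]$ by~\eqref{eq:ascent}, and we are done unless $\mathcal V$
has an element $i\ge a+3$. In that case $a$ is an ascent, and both $\mathcal V$ and
$\mathcal M$ lie in $[a,K+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with Lemma~\ref{lem:base} for all pairs with $u+v=T-2$, and apply
Lemma~\ref{lem:step} to all pairs with $u+v=T-3,\dots,2$ in turn. After $T-4$ rounds we
have a $(1,1)$-coloring of $[\twr_{T-1}(n)]$ whose blue paths have $O_k(n)$ vertices. This
is a coloring of $k$-sets in which any $k+1$ vertices span at most $t-1$ red edges, and
$T-1=t-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

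We first describe the idea. In Section~\ref{sec:lower}, a set which is monotone apart from
one close pair of vertices can receive red edges from two levels of the construction, and
we can no longer afford this. So we tolerate small groups of close vertices, and give all
vertices of such a group the same value at the next level. Only large groups produce red
edges. A group of exactly the threshold size needs separate treatment, because deleting a
vertex makes it small, and it may then grow again at a later level. We control this by
varying the threshold from level to level.

Fix $d\ge1$, put $h=2^d-1$, and let $k=2m$ with $m\ge6\cdot2^d$. For $j\in[h]$, let
$2^{\nu(j)}$ be the largest power of $2$ dividing $j$, and put
\[
B_j=2(d-\nu(j))+2.
\]
The numbers $B_j$ are even, and $4\le B_j\le2d+2\le m$. Let $j^*$ be the least
$i\in[j]$ such that all of $B_i,\dots,B_j$ are at least $B_j$. Between two integers with
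the same value of $\nu$ there is one with a larger value. Therefore
\begin{equation}\label{eq:ruler}
\text{if $i<j$ and $B_i\le B_j$, then $j^*>i$.}
\end{equation}
Also, any $2^\lambda$ consecutive integers include a multiple of $2^\lambda$. Grouping the
indices $i<j$ by $\lambda=\lfloor\log_2(j-i)\rfloor$, we get for every $j\in[h]$ that
\begin{equation}\label{eq:sum}
\sum_{i=1}^{j-1}\min\{B_i,\dots,B_{j-1}\}
\le\sum_{\lambda=0}^{d-1}2^\lambda\big(2(d-\lambda)+2\big)=6\cdot2^d-2d-6\le m-2d-6.
\end{equation}

\begin{definition}[profile]
Let $X$ be a finite set of positive integers and let $1\le j\le h+1$. A \emph{profile of
depth $j$} of $X$ is a sequence of maps $y_1,\dots,y_j$ from $X$ to the positive integers,
such that $y_1(x)=x$ and the following hold for each $i<j$.
\begin{enumerate}
\item There is a positive integer $r_i$, larger than all values of $y_i$ or smaller than
all of them, such that $y_{i+1}(x)=\delta(y_i(x),r_i)$ for all $x\in X$.
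\item The map $y_{i+1}$ takes each value fewer than $B_i$ times.
\end{enumerate}
A \emph{cluster} of the profile is a nonempty set $y_j^{-1}(D)$, where $D$ is a dyadic
interval.
\end{definition}

By~\eqref{eq:max}, each $y_i$ is weakly monotone. So every cluster consists of consecutive
elements of $X$, and any two clusters are nested or disjoint. Restricting a profile to a
subset of $X$, or truncating it to a smaller depth, gives a profile.

Let $j\le h$ and $B=B_j$, and let $Q=\{q_1<\dots<q_B\}$ be a cluster of size $B$. Either
$j^*=1$ or $B_{j^*-1}\le B-2$. In both cases $y_{j^*}$ is not constant on
$q_2,\dots,q_{B-1}$. The \emph{cut} of $Q$ is the pair $(q_c,q_{c+1})$, where
$c\in[2,B-2]$ is the least index with $y_{j^*}(q_c)\ne y_{j^*}(q_{c+1})$.

\begin{definition}\label{def:red}
A set $e=\{v_1<\dots<v_{2m}\}$ is red if, for some $j\in[h]$, it has a profile of depth $j$
of one of the following two types. Otherwise it is blue.
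\begin{description}
\item[Type I.] The vertices $v_m$ and $v_{m+1}$ lie in disjoint clusters, each of size
larger than $B_j$.
\item[Type II.] The pair $(v_m,v_{m+1})$ is the cut of a cluster of size $B_j$ which is not
contained in a cluster of size $B_j+1$.
\end{description}
\end{definition}

\noindent
We call $(v_m,v_{m+1})$ the \emph{middle pair} of $e$.

\subsection{Finding red edges}

\begin{lemma}\label{lem:short}
In the coloring of Definition~\ref{def:red}, every blue path in $[\twr_{h+1}(n)]$ has at
most $2^hk(n+8)$ vertices.
\end{lemma}

\begin{proof}
Suppose that $W_1$ is a longer blue path. We construct segments
$W_1\supseteq\dots\supseteq W_{h+1}$ of this path, with $|W_{j+1}|\ge|W_j|/2-4k$, such
that $W_j$ has a profile of depth $j$ in which $y_j$ takes values in $[\twr_{h+2-j}(n)]$.
The size condition gives $|W_j|>10k$ for $j\le h$, and $|W_{h+1}|>kn$. The latter is
impossible, since $y_{h+1}$ takes each of its at most $n$ values fewer than $k$ times.

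Suppose that $W_j$ and its profile are given, where $j\le h$, and put $B=B_j$. Let $J$ be
$W_j$ without its first $k$ and last $k$ vertices. Call a cluster \emph{heavy} if it has
more than $B$ vertices in $J$. For example, $W_j$ is heavy.

Suppose that two heavy clusters $y_j^{-1}(D_1)$ and $y_j^{-1}(D_2)$ are disjoint. Then
$D_1$ and $D_2$ lie in different halves of the smallest dyadic interval containing both.
These halves define two disjoint heavy clusters, one immediately following the other. The
edge of $W_j$ whose middle pair has a vertex in each of them is red of Type~I, a
contradiction. So the heavy clusters form a chain, and some $z\in J$ lies in all of them.

Take the larger of the two parts into which $z$ splits $J\setminus\{z\}$, and remove its
first $k$ and last $k$ vertices. Call the result $W_{j+1}$; it has the required size. Put
$r_j=y_j(z)$. Since $y_j$ is weakly monotone and takes no value $k$ times, $r_j$ is larger
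than all values of $y_j$ on $W_{j+1}$, or smaller than all of them. Define
$y_{j+1}(x)=\delta(y_j(x),r_j)$ on $W_{j+1}$. These values lie in $[\twr_{h+1-j}(n)]$. It
remains to show that each of them is taken fewer than $B$ times.

Let $x\in W_{j+1}$, and let $D$ be the largest dyadic interval containing $y_j(x)$ but not
$r_j$. This interval is determined by $y_{j+1}(x)$, so it suffices to show that the cluster
$Q=y_j^{-1}(D)$ of $W_j$ has size less than $B$. As $z\notin Q$, this cluster is not heavy.
Since $x$ has at least $k$ vertices of $J$ on each side, we get $Q\subseteq J$ and
$|Q|\le B$. By the maximality of $D$, every cluster strictly containing $Q$ contains $z$,
and hence also the two vertices next to $Q$ in the direction of $z$. If $|Q|=B$, consider
the edge of $W_j$ whose middle pair is the cut of $Q$. It contains $Q$ and these two
vertices, so it is red of Type~II. This contradiction shows that $|Q|<B$.
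\end{proof}

\subsection{Counting red edges}

A set can have many profiles, but they all agree away from its ends.

\begin{lemma}\label{lem:unique}
Let $j\le h$, and let $x\in X$ have at least $m-2d-6$ elements of $X$ on each side. Then
$y_1(x),\dots,y_j(x)$ are the same in all profiles of $X$ of depth $j$.
\end{lemma}

\begin{proof}
For $i<j$, put $\beta_i=\min\{B_i,\dots,B_{j-1}\}$. Let $X_1=X$, and let $X_{i+1}$ be $X_i$
without its first $\beta_i$ and last $\beta_i$ elements. By~\eqref{eq:sum}, $x\in X_j$. So
it is enough to show that the values of $y_i$ on $X_i$ determine those of $y_{i+1}$ on
$X_{i+1}$.

Elements with the same value of $y_{i+1}$ have the same value under all later maps, so
$y_{i+1}$ takes each value fewer than $\beta_i$ times. Let $p=\min X_i$, $q=\max X_i$ and
$w\in X_{i+1}$. Then $y_{i+1}(w)$ lies strictly between $y_{i+1}(p)$ and $y_{i+1}(q)$.
By~\eqref{eq:max}, whenever $y_{i+1}(w)\ne y_{i+1}(w')$ we have
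$\delta(y_i(w),y_i(w'))=\max\{y_{i+1}(w),y_{i+1}(w')\}$. It follows that
\[
y_{i+1}(w)=\min\big\{\delta(y_i(w),y_i(p)),\ \delta(y_i(w),y_i(q))\big\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:few}
In the coloring of Definition~\ref{def:red}, any $2m+1$ vertices span at most $m+1$ red
edges.
\end{lemma}

\begin{proof}
Suppose that $S=\{x_1<\dots<x_{2m+1}\}$ spans at least $m+2$ red edges. For each of them,
fix a profile and a type as in Definition~\ref{def:red}. Let $j$ be the smallest depth of
these profiles, and put $B=B_j$. Call a red edge \emph{early} if its profile has depth $j$,
and \emph{late} otherwise. Put
\[
Z=\{x_s:|s-(m+1)|\le B+1\}\qquad\text{and}\qquad M=\{x_m,x_{m+1},x_{m+2}\}.
\]
The middle pair of $e_p$ is $(x_{m+1},x_{m+2})$ if $p\le m$, $(x_m,x_{m+2})$ if $p=m+1$, and
$(x_m,x_{m+1})$ if $p\ge m+2$. In particular, it lies in $M$.

If $e,e'$ are red, then a vertex of $Z\cap e\cap e'$ has at least $m-B-3\ge m-2d-5$ vertices
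of $e\cap e'$ on each side. By Lemma~\ref{lem:unique} applied to $e\cap e'$, the first $j$
maps of the two profiles agree at this vertex. So we get well-defined maps $y_1,\dots,y_j$
on $Z$. They are weakly monotone, since any three vertices lie in a common red edge. For a
dyadic interval $D$, put $Z_D=\{x\in Z:y_j(x)\in D\}$. These sets consist of consecutive
vertices, and any two are nested or disjoint. We record three facts about a red edge
$e=\{v_1<\dots<v_{2m}\}$.
\begin{description}
\item[(a)] If $e$ is early of Type~I, then there are disjoint dyadic intervals $D_1,D_2$
with $v_{m-B},\dots,v_m\in Z_{D_1}$ and $v_{m+1},\dots,v_{m+B+1}\in Z_{D_2}$.
\item[(b)] If $e$ is early of Type~II, then the cluster $Q_e$ in Definition~\ref{def:red}
contains $v_{m-1},\dots,v_{m+2}$, and so lies in $Z$. Thus $Q_e=e\cap Z_D$ for some $D$ with
$M\subseteq Z_D$ and $|Z_D|\in\{B,B+1\}$.
\item[(c)] If $e$ is late and the point $r_j$ of its profile is not in $D$, then its map
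$y_{j+1}$ is constant on $e\cap Z_D$. In particular, $|e\cap Z_D|<B$.
\end{description}

\paragraph{Case 1:} Some early edge is of Type~I. Take $D_1,D_2$ as in (a). Every edge has
at least $B$ vertices in each of $Z_{D_1}$ and $Z_{D_2}$, and no point lies in both $D_1$
and $D_2$. So by (c), there are no late edges. A set $Z_D$ containing $M$ meets both
$Z_{D_1}$ and $Z_{D_2}$, and therefore contains both. So by (b), there are no edges of
Type~II.

Thus all red edges are early of Type~I. As there are at least $m+2$ of them, they include
some $e_p$ with $p\le m$ and some $e_{p'}$ with $p'\ge m+2$. By (a) for $e_p$, some $Z_D$
contains $x_m,x_{m+1}$ but not $x_{m+2}$. By (a) for $e_{p'}$, some $Z_{D'}$ contains
$x_{m+1},x_{m+2}$ but not $x_m$. These sets are neither nested nor disjoint, a
contradiction.

\paragraph{Case 2:} All early edges are of Type~II. Let $Q=Z_D$ be the largest set of this
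form with $M\subseteq Q$ and $|Q|\le B+1$. By (b), it exists, it has size $B$ or $B+1$, and
it contains $Q_e$ for every early edge $e$. There are at least two vertices of $Z$ on each
side of $Q$. Hence on every red edge $e$, the map $y_j$ takes values both below and above
$D$. It follows that $e\cap Q$ is a cluster of $e$ if $e$ is early, and that $r_j\notin D$
if $e$ is late.

Suppose that $|Q|=B+1$. By (c), there are no late edges. If $e_p$ is early and
$x_p\notin Q$, then $Q$ is a cluster of $e_p$ of size $B+1$ containing $Q_{e_p}$, which
Type~II forbids. So there are at most $|Q|\le m+1$ red edges, a contradiction.

Suppose now that $|Q|=B$. Then $Q_e=Q$ for every early edge $e$. So all early edges have
the same middle pair, namely the cut of $Q$, and there are at most $m$ of them. Hence there
is a late edge $e$, whose profile has some depth $\ell>j$. By (c), its maps
$y_{j+1},\dots,y_\ell$ are constant on $e\cap Q$. This set has at least $B-1$ vertices and
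contains the middle pair of $e$. So $e$ is not of Type~I. It is thus of Type~II, and its
cluster of size $B_\ell$ contains $e\cap Q$. As $B_\ell$ and $B$ are even, we get
$B_\ell\ge B$, and then $\ell^*>j$ by~\eqref{eq:ruler}. So $y_{\ell^*}$ is constant on the
middle pair of $e$, which therefore is not a cut. This is the final contradiction.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Now let $k\ge4$ be arbitrary, and put $m=\lfloor k/2\rfloor$. Suppose first that $k\ge24$,
and take the largest $d$ with $6\cdot2^d\le m$. Then $d\ge1$ and
$12\cdot2^d\ge m+1\ge k/2$, so $h+1=2^d\ge H$. If $k$ is even, the result follows from
Lemmas~\ref{lem:short} and~\ref{lem:few}. If $k$ is odd, give each $k$-set the color of its
first $2m$ vertices. The bound on the length of blue paths grows by at most one. In a
$(k+1)$-set, the edges $e_1,\dots,e_k$ have the colors of the $2m$-subsets of the first $k$
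vertices. So at most $m+2=t-1$ edges are red, as required.

For $4\le k<24$ we have $H=2$, and we extend Mubayi's construction~\cite{Mubayi} for
$k=4$. Color a $k$-subset of $[2^n]$ red if $\delta_{m-1}<\delta_m>\delta_{m+1}$, and blue
otherwise. In a $(k+1)$-set, \eqref{eq:max} shows that a red $e_i$ with $i\le m$ forces
$\delta_m<\delta_{m+1}$, while a red $e_i$ with $i\ge m+2$ forces $\delta_m>\delta_{m+1}$.
So at most $k-m+1=t-1$ edges are red. In a blue path with $\ell\ge k$ vertices, some
$\ell-k+3$ consecutive terms $\delta_i\in[n]$ have no interior local maximum. They form a
decreasing run followed by an increasing run, so $\ell\le2n+k$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

Together with Mubayi's results, our theorems decide Conjecture~\ref{conj} for every pair
$(k,t)$, except when $k\ge5$ and $t=\lceil k/2\rceil+2$. In that case the tower height lies
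between $\max\{2,k/24\}$ and $\lceil k/2\rceil$. We have not optimized the constant $24$.

\begin{problem}
Find the tower height of $r_k(k+1,\lceil k/2\rceil+2;P_n)$. In particular, is
$r_5(6,5;P_n)$ doubly exponential?
\end{problem}

The factor $\log n$ in Theorem~\ref{thm:upper} arises because each application of
Claim~\ref{claim:fork} shrinks the set of candidates by a polynomial factor. We do not know
whether it is needed, even in the smallest case, where we now have
$2^{n-2}<r_4(5,4;P_n)\le2^{O(n\log n)}$.

\begin{problem}
Is $r_4(5,4;P_n)=2^{\Theta(n)}$?
\end{problem}

Finally, Theorem~\ref{thm:biclique} also applies to configurations on $s>k+1$ vertices. It
shows that $r_k(s,t;P_n)$ is linear in $n$ whenever
\[
t\le\min_{1\le a\le k-1}\ \max_{0\le i\le s}\binom ia\binom{s-i}{k-a}.
\]
By Theorem~\ref{thm:critical}, this is the exact threshold when $s=k+1\ge5$. We do not know
where linear growth ends for larger $s$.

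\end{document}
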